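\documentclass{amsbook}
\usepackage{amssymb,hyperref}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{corIntro}[thmIntro]{Corollary}
\newtheorem{qstIntro}[thmIntro]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{exa}[lma]{Example}
\newtheorem{prbl}[lma]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inf}{Inf}

\title{Tame monoids and the realization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every countable tame conical refinement monoid is realized by a von Neumann regular algebra over any prescribed field. This removes the hypothesis of super adaptability from a theorem of Ara, Bosa, Cantier, Pardo and Vilalta. The bound on the cardinality is optimal: we construct a tame conical refinement monoid of size $\aleph_1$ that no regular ring and no real rank zero $\mathrm C^*$-algebra realizes.

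The method also reaches wild monoids. In particular, over any countable field it realizes every countable conical refinement monoid that is strongly separative and almost unperforated. The realization problem for arbitrary countable monoids remains open.
\end{abstract}

\maketitle
\tableofcontents

\chapter{Introduction}

The finitely generated projective modules over a von Neumann regular ring $R$ form, up to isomorphism, a conical refinement monoid $V(R)$. The \emph{realization problem}, which goes back to Goodearl \cite{Goo95a}, asks for a converse.

\begin{qstIntro}\label{Q}
Which conical refinement monoids are isomorphic to $V(R)$ for a regular ring $R$? Are all the countable ones?
\end{qstIntro}

We call such monoids \emph{realizable}. In this paper we answer the second question for tame monoids and for two classes containing wild ones, and we show that realizability can fail at cardinality $\aleph_1$.

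\section{Background}

A refinement monoid is \emph{tame} if it is a direct limit of finitely generated refinement monoids, and \emph{wild} otherwise \cite{AG15}. Over every field, one can realize countable dimension monoids \cite[Chapter 15]{Goo91}, monoids of row-finite graphs \cite{AB}, and finitely generated conical refinement monoids \cite{ABP}.

The closest earlier work is \cite{ABCPV}, which realizes the countable \emph{super adaptable} monoids over every field. These are the sequential limits of finitely generated conical refinement monoids along so-called free-injective maps. They are all primely generated, but not every primely generated monoid is among them. Both \cite{ABP} and \cite{ABCPV} single out the general countable tame case as the next goal.

Wehrung \cite{Weh98} found non-realizable monoids of size $\aleph_2$. Dimension monoids and distributive semilattices of size $\aleph_1$ are realizable \cite{GH,Weh00}, and the general case of size $\aleph_1$ is recorded as open in \cite{Ara09,ABP}.

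For wild monoids, particular families have been realized \cite{MM,Goo95b,AG17,Ruz}. Here the field matters: a non-cancellative monoid with a faithful state is not realizable over any uncountable field \cite[Section 4]{Ara09}.

\section{Main results and strategy}

Our main result places no condition on the connecting maps.

\begin{thmIntro}[\ref{thm:main}]\label{T:tame}
Let $M$ be a countable tame conical refinement monoid and let $K$ be a field. Then $M\cong V(R)$ for a regular $K$-algebra $R$.
\end{thmIntro}

Primely generated conical refinement monoids are tame \cite{AP}, and so are the \emph{regular} ones, in which $2x\le x$ for all $x$ \cite{PW}. This gives the following, which also answers the problem in the last chapter of \cite{ABCPV} on limits of finite sums of monoids $\Z_n\sqcup\{0\}$.

\begin{corIntro}
Every countable conical refinement monoid that is primely generated or regular is realizable over every field.
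\end{corIntro}

Countability cannot be relaxed.

\begin{thmIntro}[\ref{thm:aleph}]\label{T:aleph}
There is a tame conical refinement monoid of cardinality $\aleph_1$, satisfying $3x=x$ for all $x$, that is not isomorphic to $V(R)$ for any regular ring or real rank zero $\mathrm C^*$-algebra $R$.
\end{thmIntro}

Call a conical refinement monoid \emph{layered} if it has a finite chain of order-ideals with finitely generated successive quotients. Layered monoids can be wild (Example \ref{exa:wild}). Theorem \ref{T:tame} is a special case of the next result.

\begin{thmIntro}[\ref{thm:main}]\label{T:layered}
The direct limit of any sequence of layered monoids is realizable over every field.
\end{thmIntro}

Over countable fields we can replace the limit decomposition by two axioms.

\begin{thmIntro}[\ref{thm:countable}]\label{T:countable}
Every countable, strongly separative, almost unperforated conical refinement monoid is realizable over every countable field.
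\end{thmIntro}

Thus every countable almost unperforated interpolation group with order-unit, torsion allowed, is $K_0$ of a unit-regular algebra. Goodearl \cite{Goo95b} had shown that countable torsion groups embed in such $K_0$-groups.

We do not use separated graphs or the earlier realization theorems. The proofs have four steps.

\smallskip\noindent\textbf{Step (1).} In a layered monoid, a relation $x+y^+=x+y^-$ with $y^\pm$ infinitesimal can be distributed among the summands of $x$, at the cost of adding a common term to $y^+$ and $y^-$.

\smallskip\noindent\textbf{Step (2).} We build regular categories, called \emph{towers}, by gluing two kinds of algebras: full linear rings, and extensions of $K(t)$ by finite rank operators. Representations of the latter can be added, and the common term from Step (1) can then be removed by a finite rank perturbation.

\smallskip\noindent\textbf{Step (3).} Each layered monoid is a retract of the monoid of a tower, which can be chosen to receive a functor from a given tower. Intertwining these retractions proves Theorem \ref{T:layered}.

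\smallskip\noindent\textbf{Step (4).} For Theorem \ref{T:countable}, we solve finite systems of relations in towers labelled by an ultrapower of $M$, and return to $M$ through finite-dimensional approximations.

\smallskip
Several ingredients have precedents. Our Toeplitz block with one place is a variant of the rings of Bergman \cite[Example 5.10]{Goo91} and Menal--Moncasi \cite{MM}. Pullbacks over rational function fields and transcendental scalars are used in \cite{Ara10,ABP}. Gluing is a special case of Bergman's coproducts \cite{Ber}. The perturbation in Step (2) is the algebraic form of the fact that the Toeplitz extension and its opposite have split sum. The approximations in Step (4) are in the spirit of Chuang and Lee \cite{CL}.

\chapter{Preliminaries}

\section{Refinement monoids}

Monoids are commutative and carry the algebraic preorder. We write $\langle x\rangle$ for the order-ideal generated by $x$, $G(N)$ for the Grothendieck group, and $z\ll x$ when $nz\le x$ for all $n$. We often use refinement in this form: if $x+u=y+v$, then
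\begin{equation}\label{ref}
x=c+a,\quad y=c+b,\quad u=b+w,\quad v=a+w,\quad\text{whence } x+b=y+a.
\end{equation}

A monoid is \emph{separative} if $2x=x+y=2y$ implies $x=y$. Equivalently, $c$ can be cancelled from $a+c=b+c$ whenever $c\in\langle a\rangle\cap\langle b\rangle$ \cite[Lemma 2.1]{AGOP}. It is \emph{strongly separative} if $a+2c=b+c$ implies $a+c=b$; this implies separativity. It is \emph{almost unperforated} if $(n+1)x\le ny$ implies $x\le y$.

The order-ideals of a refinement monoid form a distributive lattice, and the quotients by them are conical refinement monoids. We also use the following results.
\begin{itemize}
\item[(F1)] A refinement monoid $N$ is separative if $J$ and $N/J$ are, for some order-ideal $J$ \cite[Theorem 4.5]{AGOP}.
\item[(F2)] Finitely generated refinement monoids are primely generated \cite[Corollary 6.8]{Bro}.
\item[(F3)] A tame conical refinement monoid is a direct limit of finitely generated conical refinement monoids \cite[Section 2]{AG15}.
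\item[(F4)] A cancellative unperforated conical refinement monoid is a direct limit of monoids $(\Z^+)^n$ \cite{EHS,Gri}.
\end{itemize}

\begin{lma}\label{subgroup}
Let $\theta\colon B\to A$ be a homomorphism into a separative monoid, and let $P\in A$ dominate every element of $\theta(B)$. There is a subgroup $H$ of $G(B)$ such that $P+\theta(a)=P+\theta(b)$ if and only if $a-b\in H$.
\end{lma}
\begin{proof}
The differences of pairs satisfying the equation form a subgroup. If $(a',b')$ satisfies it and $a+b'+c=b+a'+c$, then $P+\theta(a)+\theta(b'+c)=P+\theta(b)+\theta(b'+c)$. Now cancel $\theta(b'+c)\le P$.
\end{proof}

\section{Regular categories}

A morphism $f$ is \emph{regular} if $fgf=f$ for some $g$. A \emph{regular category} over $K$ is a small additive $K$-linear category $\cC$ in which idempotents split and all morphisms are regular. Its isomorphism classes form a conical refinement monoid $V(\cC)$. The $K$-algebra $R=\bigoplus_{X,Y}\cC(X,Y)$ is regular with $V(R)\cong V(\cC)$, so it suffices to construct categories. If $[X]$ is an order-unit, the unital algebra $\End(X)$ will do as well.

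Recall that $f$ is regular as soon as some $f-fgf$ is. Hence an extension of a regular ring by a regular ideal is regular. Idempotents lift modulo ideals of regular rings. See \cite{Goo91} for these facts.

\chapter{Layered monoids}

This chapter carries out Step (1).

\section{Minimal lifts}

\begin{lma}\label{chain}
A layered monoid $N$ has a chain of order-ideals $0=N_0\subset\dots\subset N_m=N$ in which each $N_i/N_{i-1}$ is $\Z^+$ or a group with a zero adjoined. Moreover, $N$ is separative and has finitely many order-ideals. Each order-ideal $L$ has an order-unit, and $G(L)$ is finitely generated.
\end{lma}
\begin{proof}
An order-ideal of a finitely generated monoid is generated by the generators it contains. So we can refine the chain until its quotients are simple. By (F2), such a quotient has a prime $p$, which lies below every nonzero element. If $2p\le p$, the nonzero elements dominate one another and form a group. Otherwise $p$ is irreducible and the quotient is $\Z^+$ \cite[Section 1]{AG15}.

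Separativity follows from (F1). A distributive lattice with a finite maximal chain is finite, which gives order-units. Finally, $(L\cap N_i)/(L\cap N_{i-1})$ is zero or isomorphic to $N_i/N_{i-1}$, and $G(J)\to G(L)\to G(L/J)\to0$ is exact for every order-ideal $J$ of $L$.
\end{proof}

Fix such a chain. Call $i$ \emph{free} if $N_i/N_{i-1}\cong\Z^+$, and \emph{regular} otherwise. An \emph{$i$-lift} is an element of $N_i$ whose image in $N_i/N_{i-1}$ is $1$ in the free case, and nonzero in the regular case. If $x,y$ are $i$-lifts, then $x\le y+a$ for some $a\in N_{i-1}$. Hence
\begin{equation}\label{down}
x=x'+a',\quad\text{with $x'\le y$ an $i$-lift and $a'\in N_{i-1}$.}
\end{equation}
So the $i$-lifts are directed downwards, and there is a least order-ideal $L_i$ generated by one of them. The $i$-lifts in $L_i$ are called \emph{minimal}; each of them generates $L_i$. Put $J_i=L_i\cap N_{i-1}$. Put $I_i=J_i$ if $i$ is free, and $I_i=L_i$ if $i$ is regular.

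\begin{lma}\label{lifts}
\textup{(a)} Every element of $N_i$ is a sum of minimal $i$-lifts and an element of $N_{i-1}$.

\textup{(b)} Every element of $N_i\setminus N_{i-1}$ dominates every element of $I_i$.

\textup{(c)} If $i$ is regular, $G_i=L_i\setminus J_i$ is a finitely generated group. We write $e_i$ for its neutral element.
\end{lma}
\begin{proof}
Let $p$ be a minimal $i$-lift. Each $x\in N_i$ satisfies $x\le np+a$ for some $n$ and $a\in N_{i-1}$, and Riesz decomposition gives (a).

For (b), let $Z$ be the set of elements of $J_i$ below all minimal $i$-lifts. Removing an element of $J_i$ from a minimal $i$-lift leaves a minimal $i$-lift, so $Z$ is closed under sums. We show $J_i\cap N_j\subseteq Z$ by induction on $j<i$. By (a) it suffices to treat a $j$-lift $z\in J_i$. As $z\le np$ for some $n$, some $j$-lift lies below $p$. By \eqref{down}, $z=z'+a$ with $z'\le p$ and $a\in J_i\cap N_{j-1}$. Write $p=z'+p'$. Then $a\le p'$ by induction, so $z\le p$. Thus $Z=J_i$.

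If $i$ is regular, \eqref{down} gives $3p\le p+a\le 2p$ for some $a\in J_i$. Separativity yields $2p\le p$, so $p$ dominates $L_i$. This proves (b). It also shows that $G_i$ is a group, necessarily isomorphic to $G(L_i)$.
\end{proof}

\section{Distributing relations and extending homomorphisms}

\begin{lma}\label{flow}
Let $x=x_1+\dots+x_l$, where $x_k$ is a minimal $i(k)$-lift.

\textup{(a)} Every minimal lift $y\ll x$ lies in some $I_{i(k)}$.

\textup{(b)} If $y^\pm\ll x$ and $x+y^+=x+y^-$, there are $d\in N$ and $r_k^\pm\in I_{i(k)}$ such that
\[
x_k+r_k^+=x_k+r_k^-\qquad\text{and}\qquad \sum_k r_k^\pm=y^\pm+d .
\]

\textup{(c)} If $2x=x$, then $x$ is a sum of elements $e_i$.
\end{lma}
\begin{proof}
(a) Let $y$ be a minimal $j$-lift, and refine $(l+1)y\le\sum x_k$. Each copy of $y$ has a piece that is a minimal $j$-lift, so some $x_k$ dominates a sum of two such pieces. Hence $L_j\subseteq L_{i(k)}$, and either $j<i(k)$ or $j=i(k)$ is regular. In both cases $y\in I_{i(k)}$.

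(b) Let $\Delta_k$ be the monoid of pairs $(a,b)\in I_{i(k)}^2$ with $x_k+a=x_k+b$, and let $\Delta=\sum_k\Delta_k$. Define a congruence by $u\approx v$ if $u+b=v+a$ for some $(a,b)\in\Delta$.

We claim that $x_k$ cancels modulo $\approx$. It suffices to show that $x_k+u=x_k+v$ implies $u\approx v$. Take $a,b,c,w$ as in \eqref{ref}. If $a,b\in I_{i(k)}$, then $(b,a)\in\Delta_k$ and $u+a=v+b$. Otherwise $i(k)$ is free, $c\in J_{i(k)}$, and $a,b$ are minimal lifts. Then $c\le a,b$, so $a=b$ and $u=v$.

Consequently $y^++b=y^-+a$ for some $(a,b)\in\Delta$. By (a), $(y^-,y^-)\in\Delta$. Adding the two pairs gives $(y^++b,y^-+b)\in\Delta$.

(c) Each $x_k\ll x$. By (a), $i(k)$ is regular whenever $L_{i(k)}$ is maximal among $L_{i(1)},\dots,L_{i(l)}$. The sum $e$ of the corresponding $e_{i(k)}$ is idempotent and $e\le x\le e$. Hence $x=x+e=e$.
\end{proof}

\begin{lma}\label{extend}
Let $N'$ be an order-ideal of a separative refinement monoid $N$ with $N/N'\cong\Z^+$, let $p$ map to $1$, and put $J=N'\cap\langle p\rangle$. Assume that every element of $N\setminus N'$ dominates $J$. Let $\sigma\colon N'\to A$ be a homomorphism into a separative monoid. Let $P\in A$ dominate $\sigma(J)$ and satisfy $P+\sigma(a)=P+\sigma(b)$ whenever $a,b\in J$ and $p+a=p+b$. Then $\sigma$ has a unique extension to $N$ with $\sigma(p)=P$.
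\end{lma}
\begin{proof}
Call an element of $A$ \emph{large} if it dominates $\sigma(J)$. Elements of $\sigma(J)$ can be cancelled from large elements. For $z,z'\in J$, write $P=2\sigma(z)+\sigma(z')+w$. By separativity, $P_z=\sigma(z)+\sigma(z')+w$ depends only on $z$. So $P_z$ is large and $P_z+\sigma(z)=P$.

Let $x$ map to $n\ge1$. By \eqref{ref}, $x+z=np+u$ with $z\in J$ and $u\in N'$. Any extension must send $x$ to the unique large solution of
\[
\sigma(x)+\sigma(z)=nP+\sigma(u),
\]
namely $P_z+(n-1)P+\sigma(u)$. This rule is additive provided that it is well defined. For that, it suffices to show that $np+u=np+v$ implies $nP+\sigma(u)=nP+\sigma(v)$ for $u,v\in N'$. Now \eqref{ref} gives $u=b+w$ and $v=a+w$, with $a,b\in J$ and $np+a=np+b$. Separativity gives $p+a=p+b$, and the hypothesis on $P$ applies.
\end{proof}

\chapter{From blocks to towers}

We now carry out Step (2).

\section{Gluing}

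\begin{dfn}
A \emph{block} over $K$ is a unital regular $K$-algebra $U$ with finitely many nonzero orthogonal idempotents $q_c$ such that $q_cUq_c=Kq_c$ and $q_cUq_{c'}=0$ for $c\ne c'$.

Let $\cE$ be a regular category over a field containing $K$. A \emph{representation} of $U$ in $\cE$ is a unital $K$-algebra homomorphism $\phi\colon U\to\End(X)$. It induces a map $V(U)\to V(\cE)$. Its \emph{type} is the tuple $([X];[\operatorname{im}\phi(q_c)])$. Types add under direct sums.
\end{dfn}

Let $\cC$ be a regular category over $K$ and let $Q_c$ be objects of $\cC$. Form the $K$-linear category generated by $\cC$, a new object $P$, a unital homomorphism $U\to\End(P)$, and morphisms $\iota_c\colon Q_c\to P$ and $\rho_c\colon P\to Q_c$, subject to $\rho_c\iota_c=1$ and $\iota_c\rho_c=q_c$. Its completion under finite sums and summands is denoted $\cC[U]$. We say that $U$ is \emph{glued along} the $Q_c$.

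\begin{prp}\label{glue}
\textup{(a)} $\cC[U]$ is regular and contains $\cC$ as a full subcategory.

\textup{(b)} $V(\cC[U])$ is the quotient of $V(\cC)\oplus V(U)$ by the relations $[Q_c]=[q_c]$.

\textup{(c)} A $K$-linear functor $F\colon\cC\to\cE$ and a representation $\phi$ with $\operatorname{im}\phi(q_c)\cong F(Q_c)$ extend to a $K$-linear functor $\cC[U]\to\cE$.
\end{prp}
\begin{proof}
Part (c) holds by construction. Each $\rho_cu\iota_{c'}$ is a scalar, and is zero if $c\neq c'$, so $\cC\to\cC[U]$ is full. It is faithful because the Yoneda embedding of $\cC$ extends by $P\mapsto\bigoplus_cUq_c\otimes_K\cC(-,Q_c)$.

Let $\cU$ be the category of finitely generated projective right $U$-modules, which maps to $\cC[U]$. Call an object of $\cU$ \emph{finite} if it is a sum of modules $q_cU$; summands of finite objects are finite. Let $\mathcal I$ be the ideal of morphisms that factor through $\cC$. By the presentation, $\End(P)/\mathcal I=U/\sum Uq_cU$. Every morphism from $P$ to an object of $\cC$ is a sum of terms $g\rho_cu$ with $g$ in $\cC$. Since $\cU$ is regular, this yields:
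\begin{itemize}
\item[$(*)$] If $h\in\mathcal I$ has domain $Y\in\cU$, then $Y=Y'\oplus Y''$ in $\cU$, with $Y''$ finite and $h|_{Y'}=0$.
\end{itemize}
The dual statement holds too. Consider objects $Y\oplus X$ with $Y\in\cU$ and $X\in\cC$. A morphism in $\mathcal I$ between two of these is therefore a split epimorphism, followed by a morphism of $\cC$, followed by a split monomorphism. So it is regular. The quotient by $\mathcal I$ is regular as well, and (a) follows.

Let $Z$ be any object. By lifting an idempotent, we find $Y\in\cU$ and $f\colon Y\to Z$ with an inverse $g$ modulo $\mathcal I$. Apply $(*)$ to $1-gf$. Then $f|_{Y'}$ is a split monomorphism whose cokernel lies in $\cC$. Hence $V(\cC)$ and $V(U)$ generate $V(\cC[U])$.

Finally, let $f\colon Y_1\oplus X_1\to Y_2\oplus X_2$ be an isomorphism, and choose $g\in\cU(Y_1,Y_2)$ congruent to it modulo $\mathcal I$. The kernel and cokernel of $g$ are finite. Apply $(*)$ to the restriction of $f-g$ to a complement of $\ker g$. We obtain $Y_j\cong Y'\oplus Y_j''$ in $\cU$, with $Y''_j$ finite and $f=g$ on $Y'$. Passing to cokernels gives $Y_1''\oplus X_1\cong Y_2''\oplus X_2$ in $\cC$. So $[Y_1]+[X_1]=[Y_2]+[X_2]$ follows from the relations in (b).
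\end{proof}

\section{Toeplitz blocks}

Give $W^+=K[[z]]$ the $z$-adic topology and $W^-=K((z))/K[[z]]$ the discrete topology. For $W=W^+$, $W^-$ or $W^+\oplus W^-$, let $\cL(W)$ be the algebra of continuous linear operators. Its finite rank elements form the simple regular ideal $\cF(W)=W\otimes W^\vee$, where $W^\vee$ is the continuous dual. Nonzero power series act on $W^\pm$ invertibly modulo $\cF(W^\pm)$. This gives embeddings $K((z))\to\cL(W^\pm)/\cF(W^\pm)$.

\begin{dfn}
Let $S\subseteq K$ be a finite set, whose elements we call \emph{places}. For $c=(\nu,\pm)\in S\times\{+,-\}$, put $W_c=W^\pm$. The \emph{Toeplitz block} $T_K(S)$ is the algebra of all
\[
u=(f,(u_c))\in K(t)\times\prod_c\cL(W_c)\quad\text{with } u_{(\nu,\pm)}\equiv f(\nu+z)\pmod{\cF(W^\pm)}.
\]
It is an extension of $K(t)$ by $\bigoplus_c\cF(W_c)$, hence regular. We take for $q_c$ a rank one idempotent of $\cF(W_c)$.
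\end{dfn}

A tuple $(x;y_\nu^\pm)_{\nu\in S}$ in a monoid is \emph{admissible} if $\sum_\nu(y_\nu^++y_\nu^-)\ll x$ and $x+y_\nu^+=x+y_\nu^-$ for all $\nu$.

\begin{lma}\label{VT}
Let $T=T_K(S)$ and let $A$ be separative. Evaluation at $([T];[q_c])$ is a bijection from the homomorphisms $V(T)\to A$ onto the admissible tuples in $A$.
\end{lma}
\begin{proof}
The $[q_c]$ freely generate an order-ideal $J$ with quotient $\Z^+$, so $V(T)$ is separative. If $[Y]\notin J$, every $Yq_c$ is infinite-dimensional, so $[Y]$ dominates $J$. The element $t-\nu$ has kernel of class $[q_{(\nu,-)}]$ and cokernel of class $[q_{(\nu,+)}]$. Thus $([T];[q_c])$ is admissible.

Suppose that $[T]+\sum a_c[q_c]=[T]+\sum b_c[q_c]$. The $T$-to-$T$ entry $(f,(u_c))$ of an isomorphism has $f\neq0$. Tensoring with $W_c$ gives an isomorphism $W_c\oplus K^{a_c}\to W_c\oplus K^{b_c}$ with corner $u_c$. For $c=(\nu,\pm)$ we obtain
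\[
a_c-b_c=\dim\operatorname{coker}u_c-\dim\ker u_c=\pm\operatorname{ord}_\nu f.
\]
So $\sum(a_c-b_c)[q_c]$ lies in the group generated by the $[q_{(\nu,+)}]-[q_{(\nu,-)}]$. Now apply Lemmas \ref{subgroup} and \ref{extend}.
\end{proof}

\begin{lma}\label{translate}
Let $K\subseteq K'$, $\alpha\in K'$, and $\alpha+S\subseteq S'$. Assume that $\mu-\alpha$ is transcendental over $K$ for all other $\mu\in S'$. Then there is a unital $K$-algebra homomorphism $T_K(S)\to T_{K'}(S')$ sending $[q_{(\nu,\pm)}]$ to $[q_{(\alpha+\nu,\pm)}]$.
\end{lma}
\begin{proof}
Send $f(t)$ to $f(t-\alpha)$. In the basis of powers of $z$, the algebras $\cL(W^+)$ and $\cL(W^-)$ consist of the row-finite and the column-finite matrices. At the place $\alpha+\nu$, use the matrices $u_{(\nu,\pm)}$, read over $K'$. At any other place $\mu$, use multiplication by $f(\mu-\alpha+z)$, which is a power series.
\end{proof}

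Identify $K((z))$ with $W^+\oplus W^-$. For $u=(f,(u_c))$, let $u_\nu=u_{(\nu,+)}\oplus u_{(\nu,-)}$, and let $m_\nu(f)$ be multiplication by $f(\nu+z)$ on $K((z))$. Modulo finite rank, these define two homomorphisms on $K(t)$ that agree at $t$. Therefore
\begin{equation}\label{defect}
k_\nu(u):=m_\nu(f)-u_\nu\in\cF(W^+\oplus W^-).
\end{equation}

\begin{lma}\label{cancel}
If $T=T_K(S)$ has a representation of type $(x;y_\nu^\pm+d_\nu)$ in $\cE$, then it has one of type $(x;y_\nu^\pm)$.
\end{lma}
\begin{proof}
Let $\phi\colon T\to\End(X)$ be given, and let $[D_\nu]=d_\nu$. For $c=(\nu,\pm)$, choose $i_c\colon D_\nu\to X$ and $j_c\colon X\to D_\nu$ with $j_ci_c=1$, such that $i_cj_c$ is a subidempotent of $\phi(q_c)$ with complement of class $y_\nu^\pm$.

Identify $W_c$ with $Tq_c$ and $W_c^\vee$ with $q_cT$, so that $\xi w=\xi(w)q_c$. Define $\omega_\nu\colon\cF(W^+\oplus W^-)\to\End(X)$ by
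\[
\omega_\nu(w\otimes\xi)=\phi(w)\,i_cj_{c'}\,\phi(\xi)\qquad(w\in W_c,\ \xi\in W_{c'}^\vee,\ c,c'\in\{(\nu,\pm)\}).
\]
The $\omega_\nu$ are multiplicative and mutually orthogonal. They satisfy $\phi(u)\omega_\nu(k)=\omega_\nu(u_\nu k)$ and $\omega_\nu(k)\phi(u)=\omega_\nu(ku_\nu)$. Since $u\mapsto u_\nu+k_\nu(u)$ is multiplicative, it follows that
\[
\psi(u)=\phi(u)+\sum_\nu\omega_\nu(k_\nu(u))
\]
is a unital homomorphism. Finally, $\psi(q_c)=\phi(q_c)-i_cj_c$.
\end{proof}

\section{Towers}

A \emph{linear block} is an algebra $\End_K(W)$, with $W$ infinite-dimensional, together with one idempotent of rank one. Its monoid consists of the cardinals at most $\dim W$.

\begin{dfn}
A \emph{tower} over $K$ is obtained from the zero category by gluing finitely many Toeplitz or linear blocks in succession. An \emph{$N$-labelling} of a block $U$ is a homomorphism $V(U)\to N$, required to be constant on nonzero classes if $U$ is linear. An $N$-labelling of a tower $\cC$ is a homomorphism $V(\cC)\to N$ that restricts to a labelling of each block.
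\end{dfn}

By Proposition \ref{glue}, $V(\cC)$ is an order-ideal of $V(\cC[U])$. The quotient is $\Z^+$ for a Toeplitz block, and consists of idempotents for a linear block. So the monoid of a tower is separative by (F1), and is layered if all its blocks are Toeplitz.

\begin{exa}\label{exa:wild}
Glue two copies of $T_K(\emptyset)=K(t)$, with classes $a,b$. Then glue $T_K(\{0\})$ along $2a$ and $2b$, with class $p$. We have $2(p+a)=2(p+b)$. On the other hand, the natural map to $\Z p\oplus(\Z a\oplus\Z b)/(2a-2b)$ shows that $p+a\not\le p+b$. This layered monoid is wild, since tame monoids are unperforated \cite[Theorem 2.3]{AG15}.
\end{exa}

\chapter{Realizing tame monoids}

In this chapter we complete Step (3) and prove Theorems \ref{T:tame} and \ref{T:layered}.

\section{The construction}

\begin{prp}\label{key}
Let $N$ be layered, and let finitely many $N$-labelled Toeplitz or linear blocks $(U,h)$ over $K$ be given. Put $K'=K(\tau)$. There are a tower $\cC$ over $K'$, a labelling $\pi\colon V(\cC)\to N$, and a homomorphism $\sigma\colon N\to V(\cC)$, such that $\pi\sigma=\mathrm{id}$ and each $U$ has a representation in $\cC$ inducing $\sigma h$. If all indices of $N$ are free, all blocks of $\cC$ are Toeplitz.
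\end{prp}
\begin{proof}
\emph{Preparation.} Each given block $T_K(S)$ determines an admissible tuple $(x;y_\nu^\pm)$ in $N$. Write $x=\sum x_k$ with $x_k$ a minimal $i(k)$-lift. Lemma \ref{flow}(b) gives elements $d_\nu$ and $r^\pm_{\nu,k}$. For each $k$, call the family $(r_{\nu,k}^\pm)_{\nu\in S}$ a \emph{request} at level $i(k)$. There are finitely many requests.

For regular $i$, put $p_i=e_i$. For free $i$, choose a minimal $i$-lift $p_i$ below all the $x_k$ of level $i$. Then $p_{i(k)}\le x_k$, and both generate $L_{i(k)}$. By separativity, every request $(r_\nu^\pm)$ at level $i$ satisfies $p_i+r_\nu^+=p_i+r_\nu^-$. Fix a $K'$-vector space $W'$ whose dimension $\kappa$ is infinite and at least the cardinality of each given block.

We build $\cC$ and $\pi$, and define $\sigma$ on $N_i$, by induction on $i$. We shall ensure that:
\begin{itemize}
\item[(1)] for each request $(r_\nu^\pm)_{\nu\in S}$ at level $i$, the block $T_K(S)$ has a representation of type $(\sigma(p_i);\sigma(r_\nu^\pm))$;
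\item[(2)] for regular $i$, $\sigma(e_i)$ is the class of a glued block $\End_{K'}(W')$.
\end{itemize}

\emph{The Toeplitz block at level $i$.} If $i$ is free, put $B=J_i$. If $i$ is regular, choose semigroup generators $g_1,\dots,g_l$ of $G_i$. Glue $l$ copies of $T_{K'}(\emptyset)$, labelled by the $g_j$, and put $B=J_i\oplus(\Z^+)^l$.

In both cases there are a surjection $\beta\colon B\to I_i$ and a homomorphism $\theta$ from $B$ to the monoid of the current tower. On $J_i$ they are the inclusion and $\sigma$. They send the $j$th basis vector to $g_j$ and to the class of the $j$th new block, so $\pi\theta=\beta$. For $r\in I_i$, choose $\hat r\in\beta^{-1}(r)$, with $\hat r=r$ if $r\in J_i$.

Call $(a,b)\in B^2$ \emph{balanced} if $p_i+\beta(a)=p_i+\beta(b)$. By Lemmas \ref{subgroup} and \ref{chain}, the differences of balanced pairs form a finitely generated subgroup of $G(B)$. Select finitely many balanced pairs whose differences generate it. Select also $(b_0,b_0)$, where $b_0$ is an order-unit of $B$.

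Number the selected pairs and the requests at level $i$ by distinct integers $s\geq1$. Assign the selected pair numbered $s$ to the place $\tau^s$. For the request numbered $s$, assign $(\hat r_\nu^+,\hat r_\nu^-)$ to the place $\tau^s+\nu$. Let $S'$ be the set of these places. Glue $T_{K'}(S')$, using objects of classes $\theta(a),\theta(b)$ at the place of $(a,b)$. The tuple $(p_i;\beta(a),\beta(b))$ is admissible by Lemma \ref{lifts}(b). So $\pi$ extends, sending the class $P$ of the new block to $p_i$.

Because of the pair $(b_0,b_0)$, the class $P$ dominates $\theta(B)$. Lemma \ref{subgroup} now gives
\begin{equation}\label{bal}
P+\theta(a)=P+\theta(b)\quad\text{for every balanced pair }(a,b).
\end{equation}
For the request numbered $s$, Lemma \ref{translate} with $\alpha=\tau^s$ gives a representation of $T_K(S)$ of type
\begin{equation}\label{half}
(P;\theta(\hat r_\nu^\pm)).
\end{equation}

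\emph{Free $i$.} Lemma \ref{extend} and \eqref{bal} extend $\sigma$ to $N_i$ with $\sigma(p_i)=P$. The uniqueness in that lemma shows that $\pi\sigma$ is the inclusion. Property (1) is \eqref{half}.

\emph{Regular $i$.} Glue $\End_{K'}(W')$ along an object of class $P$, and label its nonzero classes by $e_i$. Its class $E$ satisfies $2E=E=E+P$, so \eqref{bal} also holds for $E$. Define
\[
\sigma(g+u)=E+\theta(\hat g)+\sigma(u)\qquad(g\in G_i,\ u\in N_{i-1}).
\]
This covers $N_i\setminus N_{i-1}$. If $g+u=g'+v$, then \eqref{ref} gives $u=b+w$ and $v=a+w$, with $a,b\in J_i$ and $g+b=g'+a$. The pair $(\hat g+b,\hat g'+a)$ is balanced, so $\sigma$ is well defined. The pairs $(\hat g+\hat g',\widehat{g+g'})$ and $(\hat e_i,0)$ are balanced too. Hence $\sigma$ is additive and $\sigma(e_i)=E$. Clearly $\pi\sigma$ is the inclusion.

For (1), let $C$ be the set of $c=(\nu,\pm)$ with $r_\nu^\pm\in G_i$. The block $T_K(S)$ acts on
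\[
\Bigl(K(t)\oplus\bigoplus_{c\in C}W_c\Bigr)\otimes_KW'\cong W'.
\]
Here $q_c$ has rank $\kappa$ for $c\in C$, and is zero otherwise. Adding this representation to \eqref{half} gives the type required in (1). The induction is complete.

\emph{The representations.} Let $U=\End_K(W)$ be a given linear block. Its label is idempotent, hence a sum of elements $e_i$ by Lemma \ref{flow}(c). By (2), the action of $U$ on $W\otimes_KW'\cong W'$ gives a representation sending every nonzero class to $\sigma(e_i)$. Take the direct sum of these.

Let $U=T_K(S)$, and write $x=\sum_kp_{i(k)}+u$. On an object $X$ of class $\sigma(u)$, use the representation
\[
U\to K(t)\cong K(\tau)\to\End(X),
\]
which kills every $q_c$. Add to it the representations (1) for the requests of $U$. The sum has type $(\sigma(x);\sigma(y_\nu^\pm)+\sigma(d_\nu))$. Lemma \ref{cancel} removes the terms $\sigma(d_\nu)$. By Lemma \ref{VT}, the resulting representation induces $\sigma h$.
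\end{proof}

\section{Proof of the main theorem}

\begin{thm}\label{thm:main}
Let $K$ be a field and let $M$ be the direct limit of a sequence of layered monoids. Then $M\cong V(R)$ for a regular $K$-algebra $R$. This applies to every countable tame conical refinement monoid.
\end{thm}
\begin{proof}
Write $M=\varinjlim(M_n,f_n)$, with $M_0=0$. We construct $M_n$-labelled towers $(\cC_n,\pi_n)$ over $K(\tau_1,\dots,\tau_n)$, starting with $\cC_0=0$. Apply Proposition \ref{key} to the blocks of $\cC_n$, labelled by $f_n\pi_n$. This gives $\cC_{n+1}$, $\pi_{n+1}$ and $\sigma_{n+1}$. Applying Proposition \ref{glue} one block at a time, we obtain a $K$-linear functor
\[
F_n\colon\cC_n\to\cC_{n+1}\quad\text{with}\quad V(F_n)=\sigma_{n+1}f_n\pi_n .
\]
Since $\pi_{n+1}V(F_n)=f_n\pi_n$, the $\pi_n$ induce a map $\varinjlim V(\cC_n)\to M$. It is surjective because each $\pi_n$ is. It is injective because $V(F_n)$ factors through $\pi_n$. So the regular category $\varinjlim\cC_n$ has monoid $M$.

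If $M$ is countable and tame, take a directed system as in (F3). Its terms are countable and layered. Choose an increasing sequence of indices so that each element of $M$ is eventually reached, and any two elements of a chosen term that agree in $M$ are eventually identified. This sequence has limit $M$.
\end{proof}

\chapter{Realizing wild monoids over countable fields}

This chapter carries out Step (4). Throughout, $M$ is a countable, strongly separative, almost unperforated conical refinement monoid.

Let $M^*\supseteq M$ be an ultrapower of $M$ over a nonprincipal ultrafilter on $\mathbb N$. It satisfies the same axioms. A finite system of equations with parameters in $M$ that is solvable in $M^*$ is solvable in $M$. A countable system over $M^*$ is solvable when its finite parts are; we refer to this as \emph{saturation}.

\section{Solving relations in layered monoids}

For $x\in M^*$, put $\Inf(x)=\{z\mid z\ll x\}$.

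\begin{lma}\label{inf}
The following hold in $M^*$.

\textup{(a)} $\Inf(x)$ is an order-ideal depending only on $\langle x\rangle$. If $z\ll x+z$, then $z\ll x$. In particular, $\ll$ strictly orders the nonzero elements.

\textup{(b)} $\Inf(x+y)=\Inf(x)+\Inf(y)$.

\textup{(c)} If $a+x=b+x$, then $a=w+a'$ and $b=w+b'$, with $a',b'\ll x$ and $x+a'=x+b'$.

\textup{(d)} $\langle x\rangle/\Inf(x)$ is cancellative and unperforated.
\end{lma}
\begin{proof}
(a) Almost unperforation shows that $z\ll mx$ implies $z\ll x$. This gives the first claim. The second follows from strong separativity.

(b) Suppose $2nz\le x+y$. Split each copy of $z$ into a part under $x$ and a part under $y$, and take a common refinement of these splittings. Each piece occurs at least $n$ times on one side. So $z=z'+z''$ with $nz'\le x$ and $nz''\le y$. Apply saturation.

(c) Refinement gives $a=w_1+a_1$, $b=w_1+b_1$ and $x=a_1+x_1=b_1+x_1$. Repeat with $a_1,b_1,x_1$. After $n$ steps, $na_n\le x$, $nb_n\le x$ and $x+a_n=x+b_n$. Apply saturation.

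(d) The quotient is cancellative by (c), so it has Riesz interpolation. Suppose that $na\le nb$ there. Write $a=a_1+\dots+a_n$ with $a_j\le b$, and interpolate $a_j\le w\le a,b$. Then $n(a-w)\le n(b-w)$ and $n(a-w)\le(n-1)a$. Iterating $k$ times gives $a\le b+z$ with $n^kz\le(n-1)^ka$.

Now choose representatives in $M^*$, with $a\le lx$. We get $a\le b+z$ with $n^kz\le((n-1)^kl+1)x$. For any fixed $m$ and large $k$, almost unperforation gives $mz\le x$. By saturation we can take $z\ll x$.
\end{proof}

\begin{prp}\label{factor}
Let finitely many elements of $M^*$ satisfy finitely many relations $u=v$ or $u\ll v$ between their sums. Then there are a layered monoid $N$ with only free indices, a homomorphism $N\to M^*$, and preimages of these elements that satisfy the same relations.
\end{prp}
\begin{proof}
Regard the elements as formal generators with values in $M^*$, and call their formal sums \emph{words}. We may substitute words in new generators for the old ones, keeping the values. We may also replace the relations by others that hold in $M^*$ and imply the old ones in every separative monoid. Generators of value zero are replaced by the empty word.

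A \emph{small relation} is a statement ``$X+a=X+b$ and $a+b\ll X$'' about words. Substitution preserves this form, and $u\ll v$ is expressed by the small relation with $X=v$ and $a=b=u$.

\emph{Reduction to small relations.} Consider a relation $u=v$ of value $x$, involving generators $g_i$. By Lemma \ref{inf}(d) and (F4), we have $g_i\equiv\sum_kc_{ik}w_k$ modulo $\Inf(x)$, where the words $\sum_k c_{ik}w_k$ satisfy the relation formally. By refinement, we may remove an element of $\Inf(x)$ from each $w_k$ so that $\sum_kc_{ik}w_k\le g_i$ for all $i$. Cancellation in the quotient gives $g_i=\sum_kc_{ik}w_k+\varepsilon_i$ with $\varepsilon_i\ll x$.

After this substitution the relation reads $X+a=X+b$, where $a,b$ are words in the $\varepsilon_i$. By Lemma \ref{inf}(a), $a+b\ll X$. Treating the relations in turn, we make them all small.

\emph{Reduction to single generators.} Call a small relation \emph{simple} if $X$ is a single generator. Given finitely many simple relations and one more small relation $(X,a,b)$, we show how to replace them all by simple relations. By induction, all relations then become simple.

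Let $D$ be the set of generators that are $\ll X$. By Lemma \ref{inf}(a), we may delete them from the word $X$. List the generators compatibly with $\ll$, putting $D$ first. In each relation $(X,a,b)$ under consideration, the generators in $X$ now come after those in $a$ and $b$.

Going from the last generator to the first, split each into pieces by Lemma \ref{inf}(b) and refinement. Do this so that, whenever it occurs in $a$ or $b$, each of its pieces is $\ll$ a single piece of the corresponding $X$. Each relation then has
\[
X=\sum x_k,\qquad a=\sum a_k,\qquad b=\sum b_k,
\]
where the $x_k$ are generators, possibly repeated, and $a_k,b_k\ll x_k$.

Define $\approx$ as in Lemma \ref{flow}(b), using $\Inf(x_k)$ in place of $I_{i(k)}$. By Lemma \ref{inf}(c), each $x_k$ cancels modulo $\approx$. Hence there are $r_k^\pm\ll x_k$ with $x_k+r_k^+=x_k+r_k^-$ and $\sum(a_k+r_k^-)=\sum(b_k+r_k^+)$. Refine the last equation:
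\[
a_k+r_k^-=\sum_ls_{kl},\qquad b_l+r_l^+=\sum_ks_{kl}.
\]
Then $s_{kl}\ll x_k,x_l$. With the $s_{kl}$ as new generators, we have the simple relations
\[
x_k+\Bigl(a_k+\sum_ls_{lk}\Bigr)=x_k+\Bigl(b_k+\sum_ls_{kl}\Bigr).
\]
Summing over $k$ and cancelling $\sum s_{kl}\le X$ recovers the old relation in any separative monoid.

\emph{The monoid.} Once all relations are simple, list the generators compatibly with $\ll$. Over an infinite field, glue one Toeplitz block for each generator, with one place for each of its relations, along the words $a$ and $b$. Let $N$ be the monoid of this tower. The relations hold in $N$, and Lemma \ref{VT} and Proposition \ref{glue} give the homomorphism $N\to M^*$.
\end{proof}

\section{Returning from the ultrapower}

\begin{lma}\label{approx}
Let $\Phi\subseteq T_K(S)$ be finite and let $\nu\in S$. There is a unital linear map $j\colon T_K(S)\to M_m(K)$, for some $m$, with the following properties: $j(uv)=j(u)j(v)$ for $u,v\in\Phi$; the $j(q_{(\nu,\pm)})$ are rank one idempotents; and $j(q_c)=0$ for all other $c$.
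\end{lma}
\begin{proof}
Enlarge $\Phi$ to contain the $q_c$. By \eqref{defect}, $u\mapsto(f,-k_\nu(u))$ is a homomorphism to the split extension of $K(t)$ by $\cF(K((z)))$.

Choose finite $K(t)$-independent families $w_1,\dots,w_r$ in $K((z))$ and $\xi_i$ in $K((z))^\vee$, and a ring $D=K[t,h^{-1}]$ with $h\in K[t]$ nonzero. We may do so in such a way that the image of $\Phi$ lies in the subalgebra
\[
D\oplus\bigoplus_{b,i}(Dw_b\otimes_K\xi_iD).
\]
Products of two elements of $\Phi$ involve the functionals $\ell_{ib}(f)=\xi_i(fw_b)$ only on a finite-dimensional subspace $D_0$ of $D$.

Take a polynomial $g$ prime to $h$, of degree so large that $D_0$ embeds in $\bar D=D/gD$. Extend each $\ell_{ib}|_{D_0}$ to a functional $\bar\ell_{ib}$ on $\bar D$. Let $\bar w_b$ be the standard basis of $\bar D^r$, and define $\bar\xi_i(f\bar w_b)=\bar\ell_{ib}(f)$. Let $D$ act on $\bar D^r$ by multiplication, and send $fw_b\otimes\xi_if'$ to $f\bar w_b\otimes\bar\xi_if'$. Any linear extension of this map to the split extension gives the required $j$.
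\end{proof}

A \emph{model} is a tower $\cC$ of Toeplitz blocks over an extension field of $K$, together with a homomorphism $\rho\colon V(\cC)\to M^*$. We call $\rho([X])$ the \emph{colour} of $X$.

\begin{lma}\label{standard}
Let finitely many objects and morphisms in a model satisfy finitely many $K$-linear relations between composites, and let $x_0\in M$. There is a model containing objects and morphisms with the same relations, such that:
\begin{itemize}
\item[(a)] their colours lie in $M$, and those that were in $M$ are unchanged;
\item[(b)] objects that had the same colour are now isomorphic;
\item[(c)] some object has colour $x_0$.
\end{itemize}
\end{lma}
\begin{proof}
Let $\lambda$ range over the finite subsets of the disjoint union of $V(\cC)$ and the blocks of $\cC$. Fix $\lambda$. For each block and each of its places $\nu$, Lemma \ref{approx} gives a map $j_\nu$ into $m_\nu\times m_\nu$ matrices that is multiplicative on the elements of $\lambda$. Let $m$ bound all the $m_\nu$.

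Let $\Lambda\subseteq M^*$ be a finite set containing $0$, the set $\rho(\lambda\cap V(\cC))$, and the admissible tuples $(x;y_\nu^\pm)$ of the blocks. There is a map $a\mapsto\tilde a$ from $\Lambda$ to $M$ that fixes $\Lambda\cap M$ and preserves the relations $a+b=c$ in $\Lambda$, as well as
\[
x+y_\nu^+=x+y_\nu^-\qquad\text{and}\qquad(m+1)\sum_\nu(y_\nu^++y_\nu^-)\le x.
\]
By Lemma \ref{inf}(c), in $M^*$ we can write
\begin{equation}\label{split}
\tilde y_\nu^\pm=w_\nu+v_\nu^\pm,\qquad \tilde x=\sum_\nu m_\nu w_\nu+x',
\end{equation}
where $v_\nu^\pm\ll\tilde x$, $\tilde x+v_\nu^+=\tilde x+v_\nu^-$, and $x'$ dominates all the $\tilde y_\nu^\pm$. Then $\langle x'\rangle=\langle\tilde x\rangle$, so $(x';v_\nu^\pm)$ is admissible.

By Proposition \ref{factor}, we can lift $x_0$ and all these elements to a layered monoid $N_\lambda\to M^*$. We do so preserving zero, the relations $\tilde a+\tilde b=\tilde c$, the equations \eqref{split}, and the admissibility of $(x';v_\nu^\pm)$. We keep the same names for the lifts.

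Proposition \ref{key} gives a tower $\cC_\lambda$ with maps $\pi_\lambda,\sigma_\lambda$, and representations of type $\sigma_\lambda(x';v_\nu^\pm)$. It is a model through $\pi_\lambda$. Add to these representations the maps $j_\nu$, each acting on $m_\nu$ copies of an object of class $\sigma_\lambda(w_\nu)$. For each block we get a unital linear map, multiplicative on $\lambda$, of type $\sigma_\lambda(\tilde x;\tilde y_\nu^\pm)$.

Let $\cE$ be the ultraproduct of the $\cC_\lambda$ along an ultrafilter containing all sets $\{\lambda\mid\lambda\supseteq\lambda_0\}$. It is regular, and $V(\cE)$ is separative. The rule
\[
a\mapsto\bigl(\sigma_\lambda(\widetilde{\rho(a)})\bigr)_\lambda
\]
is a homomorphism $V(\cC)\to V(\cE)$. Our linear maps define representations of the blocks in $\cE$ with the corresponding types. By Lemma \ref{VT} and Proposition \ref{glue}, this homomorphism is induced by a functor $\cC\to\cE$. By \L o\'s's theorem, almost every $\cC_\lambda$ has the required properties.
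\end{proof}

\begin{thm}\label{thm:countable}
For every countable field $K$, there is a regular $K$-algebra $R$ with $V(R)\cong M$.
\end{thm}
\begin{proof}
A \emph{diagram} is a finite quiver with finitely many $K$-linear relations and a colour in $M$ at each vertex. Call it \emph{consistent} if it can be realized, with its colours, in some model. By Lemma \ref{standard}, a consistent diagram can be consistently enlarged by any of the following:
\begin{itemize}
\item a vertex of a prescribed colour;
\item an isomorphism between two vertices of the same colour;
\item a direct sum of two vertices;
\item a splitting of an idempotent;
\item a quasi-inverse of a linear combination of paths.
\end{itemize}
For the last three, first perform the construction in a model and then apply the lemma.

Start with a zero object. Since $K$ and $M$ are countable, an increasing sequence of consistent diagrams can carry out all these tasks. Its union presents a regular category. Any isomorphism or direct sum in this category follows from finitely many relations, so it holds in a model. Hence colour is an additive isomorphism invariant. By the first two tasks, it maps the monoid of the category bijectively onto $M$.
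\end{proof}

\chapter{A tame monoid that is not realizable}

We now prove Theorem \ref{T:aleph}. In Chapter 5, a relation $x+y=x$ was distributed among finitely many summands of $x$. A regular ring does this coherently for all decompositions of $x$ at once, and at cardinality $\aleph_1$ that can be impossible.

\section{The monoid}

Let $\mathcal B$ be a Boolean algebra and $\Gamma$ an abelian group. Let $(H_b)_{b\in\mathcal B}$ be subgroups of $\Gamma$ with $H_0=0$ and $H_{a\vee b}=H_a+H_b$. Consider the conical monoid
\[
M(\mathcal B,\Gamma,H)=\{0\}\sqcup\bigsqcup_{b\in\mathcal B}\Gamma/H_b,\qquad (a,g)+(b,h)=(a\vee b,g+h).
\]
It has refinement, as a special case of \cite[Theorem 3.2]{GPW}. Directly, suppose that $(a_1,g_1)+(a_2,g_2)=(b_1,h_1)+(b_2,h_2)$. Change $g_i$ by an element of $H_{a_i}$ so that $g_1+g_2=h_1+h_2$ in $\Gamma$. If $(g_{ij})$ refines this equation in $\Gamma$, then the elements $(a_i\wedge b_j,g_{ij})$ refine the original one.

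Now let $\Omega$ be a set of cardinality $\aleph_1$, and let $\mathcal B$ be its algebra of finite and cofinite subsets. Let $\Gamma$ be the group of $\Z/2\Z$-valued functions on the two-element subsets of $\Omega$ that are constant outside a finite set. Let $H_b$ consist of the functions in $\Gamma$ supported on pairs that meet $b$, with the support required to be finite when $b$ is finite.

Then $H_{a\cup b}=H_a+H_b$. This is clear when $a$ and $b$ are finite. If $a$ is cofinite, it follows because only finitely many pairs miss $a$. Note also that $H_\Omega=\Gamma$. Put $M=M(\mathcal B,\Gamma,H)$. It has cardinality $\aleph_1$ and satisfies $3x=x$.

To see that $M$ is tame, consider the finite triples $(\mathcal B',\Gamma',H')$ of the same kind, with $\mathcal B'\subseteq\mathcal B$, $\Gamma'\subseteq\Gamma$ and $H'_b\subseteq H_b$. Any finitely many elements of $\mathcal B$, of $\Gamma$ and of the groups $H_b$ belong to such a triple: decompose each given element of $H_b$ along the atoms of $\mathcal B'$ below $b$. So these triples form a directed set, and $M$ is the direct limit of their finite monoids.

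\section{The obstruction}

\begin{thm}\label{thm:aleph}
No regular ring and no real rank zero $\mathrm C^*$-algebra $R$ has $V(R)\cong M$.
\end{thm}
\begin{proof}
Suppose that $R$ does. Since $M$ has an order-unit, we may pass to a corner of a matrix algebra and assume that $R$ is unital. In the $\mathrm C^*$-case, ideals are closed and $K$-theory is topological. In both settings, ideals $I$ correspond to order-ideals $V(I)$ of $V(R)$, and $K_0(I)=G(V(I))$.

Let $I_b$ be the ideal corresponding to $\{0\}\sqcup\bigsqcup_{a\subseteq b}\Gamma/H_a$, and put $I=I_\emptyset$. Then $K_0(I_b)=\Gamma/H_b$. In particular, $K_0(I)=\Gamma$ and $K_0(R)=0$. The ideals $I_b/I$ and $I_{\Omega\setminus b}/I$ are complementary in $R/I$. So $I_b/I$ is generated by a central idempotent $f_b$, and $b\mapsto f_b$ is a Boolean homomorphism.

Since $K_0(R)=0$, the index map $\partial\colon K_1(R/I)\to\Gamma$ is onto. Choose an invertible matrix $u$ over $R/I$ whose index is the constant function $\mathbf 1$, and put
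\[
\mu(b)=\partial[f_bu+1-f_b].
\]
Then $\mu$ is finitely additive and $\mu(\Omega)=\mathbf 1$. The matrix $f_bu+1-f_b$ is the identity modulo $I_b$. By naturality of the index, $\mu(b)$ vanishes in $K_0(I_b)$; that is, $\mu(b)\in H_b$.

For $\alpha\in\Omega$, let $F(\alpha)$ be the finite set of those $\beta$ for which $\mu(\{\alpha\})$ is nonzero at $\{\alpha,\beta\}$. For $\alpha\neq\beta$, evaluate
\[
\mathbf 1=\mu(\{\alpha\})+\mu(\{\beta\})+\mu(\Omega\setminus\{\alpha,\beta\})
\]
at $\{\alpha,\beta\}$. The last term vanishes there, so $\beta\in F(\alpha)$ or $\alpha\in F(\beta)$.

Take a countably infinite $\Omega_0\subseteq\Omega$, and choose $\beta$ outside the countable set $\Omega_0\cup\bigcup_{\alpha\in\Omega_0}F(\alpha)$. Then $\Omega_0\subseteq F(\beta)$, although $F(\beta)$ is finite.
\end{proof}

The last step is the first case of Kuratowski's free set theorem. Wehrung's examples of size $\aleph_2$ \cite{Weh98} rest on the next case.

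\chapter{Final remarks and open questions}

\section{Realizing larger families}

The countability of the field in Theorem \ref{T:countable} is necessary. The main example of \cite{AG17} is not realizable over any uncountable field. It is unperforated \cite{AG15}, and it is strongly separative because it is an iterated extension of free commutative monoids \cite[Section 5]{AGOP}. The same example shows that Theorem \ref{T:layered} cannot extend to all countable conical refinement monoids.

We have not settled the countable case of Question \ref{Q}. Every monoid realized here is separative, whereas a full positive answer would produce non-separative regular rings \cite{Ara09}. The following intermediate case would contain both Theorem \ref{T:tame}, for countable fields, and Theorem \ref{T:countable}.

\begin{prbl}
Is every countable, separative, almost unperforated conical refinement monoid realizable over every countable field?
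\end{prbl}

\section{Cardinality \texorpdfstring{$\aleph_1$}{aleph one}}

The obstruction in Theorem \ref{thm:aleph} comes from a nonzero index map, and index maps vanish for unit-regular rings.

\begin{prbl}
Does Theorem \ref{T:countable} hold for cancellative monoids of cardinality $\aleph_1$?
\end{prbl}

\end{document}
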